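\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\calclayout
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
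\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bw}{\mathbf w}
\newcommand{\Lp}{L_p}

\title[Ozaki's theorem near Shafarevich's bound]
{Prescribed $p$-Class Tower Groups:\\
Ozaki's Theorem near Shafarevich's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R32; Secondary 11R29, 11R34, 20D15}
\keywords{$p$-class field tower, deficiency, degree bound, Koch
presentation, embedding problem, wreath product}

\begin{document}

\begin{abstract}
By a theorem of Ozaki, each finite $p$-group $G$ is the $p$-class tower
group of some number field.  Let $\tau_p(G)$ be the smallest possible
degree.  Shafarevich's inequality shows that $\tau_p(G)$ exceeds the
deficiency $\Def(G)$.  For every odd prime $p$ we prove
\[
 \Def(G)<\tau_p(G)\ll_p\Def(G)+c(G),
\]
where $c(G)\leq\log_p|G|$ is the $p$-class of $G$.  If $p<10^9$ or
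$p\not\equiv\pm1\pmod{32}$, we also obtain the optimal leading constant:
$\tau_p(G)\leq(1+\varepsilon)\Def(G)+O_{p,\varepsilon}(c(G))$.  For these
primes it follows that $\tau_p(G)\sim\Def(G)$ for almost all groups of
order $p^n$, and that $\tau_p((\Z/p\Z)^m)\sim m^2/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The construction of number fields with a prescribed $p$-class group goes
back to Gerth \cite{Gerth} and Yahagi \cite{Yahagi}.  Ozaki \cite{Ozaki}
solved the non-abelian version of the problem.  Writing $\Lp(F)$ for the
maximal unramified pro-$p$ extension of $F$, he showed that any finite
$p$-group $G$ is isomorphic to $\Gal(\Lp(F)/F)$ for some number field $F$.
One may then ask for the size of
\[
 \tau_p(G)=\min\{[F:\Q]:\Gal(\Lp(F)/F)\simeq G\}.
\]
Hajir, Maire and Ramakrishna \cite{HMR} obtained $\tau_p(G)\leq p^2|G|$
for odd $p$.  Kim \cite{Kim} recently proved that, for odd $p$ and
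$|G|=p^n>1$,
\begin{equation}\label{eq:Kim}
 \tau_p(G)\ll_p p^{\ell_\Phi(G)}n^2,
\end{equation}
where $\ell_\Phi(G)$ is the length of the Frattini series.  He also showed
that $\tau_p((\Z/p\Z)^m)\asymp_p m^2$.

The standard lower bound involves a different invariant.  Put
\[
 h^i(G)=\dim_{\Fp}H^i(G,\Fp),\qquad d(G)=h^1(G),\qquad
 \Def(G)=h^2(G)-h^1(G),
\]
and let $\nu(F)$ be the number of archimedean places of $F$.  If $p$ is odd
and $\Gal(\Lp(F)/F)\simeq G$, then Shafarevich's inequality
\cite{Koch,Roquette} gives
\begin{equation}\label{eq:Shafarevich}
 \Def(G)\leq\dim_{\Fp}\cO_F^\times/\cO_F^{\times p}
 \leq\min\{\nu(F),[F:\Q]-1\}.
\end{equation}
We prove an approximate converse.  Let $c(G)$ be the $p$-class of $G$, that
is, the least $c$ with $\lambda_{c+1}(G)=1$, where $\lambda_1(G)=G$ and
$\lambda_{j+1}(G)=\lambda_j(G)^p[\lambda_j(G),G]$.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, and let $k_0$ be a number field with
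$p\nmid h(k_0)$ and $\mu_p\not\subset k_0$.  There is a constant
$\kappa=\kappa(p,k_0)$ with the following property.  If $G\neq1$ is a
finite $p$-group and $j\geq0$ is an integer with
\begin{equation}\label{eq:threshold}
 p^j\nu(k_0)\geq\Def(G)+4p\,d(G)+3p^2c(G)+\kappa,
\end{equation}
then infinitely many extensions $F/k_0$ of degree $p^j$ satisfy
$\nu(F)=p^j\nu(k_0)$ and $\Gal(\Lp(F)/F)\simeq G$.  In particular,
\begin{equation}\label{eq:main-bound}
 \Def(G)<\tau_p(G)\ll_p\Def(G)+c(G).
\end{equation}
\end{theorem}

The coefficient of $\Def(G)$ in \eqref{eq:threshold} is the same as in
\eqref{eq:Shafarevich}.  The term in $d(G)$ is of lower order, because the
Golod--Shafarevich inequality $h^2(G)>d(G)^2/4$ \cite{Roquette} gives
\begin{equation}\label{eq:GS}
 d(G)<2+2\sqrt{\Def(G)+1}.
\end{equation}
Thus \eqref{eq:main-bound} determines the order of magnitude of
$\tau_p(G)$ whenever $c(G)\ll1+\Def(G)$, and in particular whenever
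$c(G)\ll d(G)^2$.  It implies \eqref{eq:Kim}, since
$\Def(G)\leq\binom{n+1}2$ and $c(G)\leq n$.

Varying $k_0$ gives the leading constant.  Consider the condition
\begin{equation}\label{eq:W}
 p\nmid h\bigl(\Q(\mu_{2^{a+2}})^+\bigr)\quad\text{for all }a\geq0.
 \tag{W}
\end{equation}
It is conjectured for every $p$.  Fukuda and Komatsu \cite{FK} proved it
for $p<10^9$ and for $p\not\equiv\pm1\pmod{32}$, and Horie \cite{Horie}
proved it for a set of primes of density one.

\begin{theorem}\label{thm:asymptotic}
Let $p$ be an odd prime satisfying \eqref{eq:W}, and let $\varepsilon>0$.
Then every finite $p$-group $G\neq1$ satisfies
\[
 \Def(G)<\tau_p(G)\leq(1+\varepsilon)\Def(G)+O_{p,\varepsilon}(c(G)).
\]
\end{theorem}

For such $p$ we deduce that $\tau_p(G)\sim\Def(G)$ for almost all groups of
order $p^n$.  We do not know whether $c(G)$ can be replaced by $1$ in
\eqref{eq:main-bound}, and we do not treat $p=2$; see
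Remark~\ref{rem:limits}.

The constructions in \cite{Ozaki,HMR,Kim} enlarge the base field for each
layer of $G$.  We obtain all of $G$ from one non-Galois extension $F/k$ of
degree $p$, in which a single unit of $k$ accounts for $p$ relations of
$G$.  As in those papers, units are used to keep ray class groups small.
The main task is to prescribe Frobenius elements in a non-abelian
$p$-extension with few ramified primes.  For this we select a tuple of
primes from a large product set on which the multilinear terms of the Koch
relations have been prescribed.  The idea of controlling only the top
multilinear term on a product of sets of primes comes from Smith's work on
$2^\infty$-class groups \cite{Smith}, which Koymans and Pagano \cite{KP}
extended to cyclic fields of odd prime degree.

Sections~\ref{sec:preliminaries} and \ref{sec:words} contain the group
theory and the combinatorics.  Section~\ref{sec:relations} shows that the
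multilinear terms can be prescribed.  Section~\ref{sec:construction}
constructs $F/k$, Section~\ref{sec:proof} proves the two theorems, and
Section~\ref{sec:applications} gives applications.

\section{Some preliminary results}\label{sec:preliminaries}

From now on $p$ is odd, $\Delta$ is a cyclic group of order $p-1$, and
$R=\Fp[\Delta]$.  The ring $R$ is a product of copies of $\Fp$.  Subgroups
of profinite groups are closed, homomorphisms are continuous, and
$\Phi(H)=H^p[H,H]$ for a pro-$p$ group $H$.  We use Nakayama's lemma in the
following form: if $\cK'\subseteq\cK$ are normal subgroups of a pro-$p$
group $\cF$ and $\cK=\cK'\cK^p[\cK,\cF]$, then $\cK'=\cK$.

\subsection{Subgroups of index \texorpdfstring{$p$}{p}}

\begin{lemma}\label{lem:index-p}
Let $\cU$ be a subgroup of index $p$ in a pro-$p$ group $\cG$.  Suppose
that $\cG$ is generated by elements $t_0,\ldots,t_d\notin\cU$ of order $p$
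and elements $u_1,\ldots,u_\eta\in\cU$.  If each of $u_1,\ldots,u_m$
commutes with some element outside $\cU$, then
\[
 d(\cU)\leq(p-1)d+m+p(\eta-m).
\]
\end{lemma}

\begin{proof}
After replacing the $t_i$ by powers, we have $b_i=t_it_0^{-1}\in\cU$.
Since $t_0^p=1$, the normal subgroup generated by $b_1,\ldots,b_d$ and the
$u_j$ has index at most $p$, so it is $\cU$.  These elements therefore
generate $\cU/\Phi(\cU)$ over $\Fp[\cG/\cU]$.  The relation $(b_it_0)^p=1$
says that the norm element kills $b_i$, so $b_i$ generates a submodule of
dimension at most $p-1$.  The classes of $u_1,\ldots,u_m$ are fixed by
$\cG/\cU$.
\end{proof}

\subsection{A subgroup of a wreath product}

Let $P\neq1$ be a finite $p$-group.  We call $(g_1,\ldots,g_s)$ a
\emph{redundant tuple} in $P$ if every $g_i$ has order $p$ and there is an
integer $e<s$ such that $P$ has nilpotency class at most $e$ and any $s-e$
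of the entries generate $P$.  Entries may be repeated.

Identify $\Delta$ with $\Fp^\times$, and let
$T=\langle\sigma\rangle\rtimes\Delta$ be the affine group of $\Fp$, where
$\sigma(x)=x+1$.  For a finite $p$-group $H\neq1$, the group $T$ permutes
the coordinates of $H^{\Fp}$.  Put
\begin{equation}\label{eq:BP}
 B=\Bigl\{(h_x)\in H^{\Fp}:\prod_xh_x\in[H,H]\Bigr\},
 \qquad P=B\rtimes\langle\sigma\rangle.
\end{equation}
Then $\Delta$ acts on $P$, and $P\rtimes\Delta=B\rtimes T$.

\begin{lemma}\label{lem:wreath}
Let $d=d(H)$.  Then $B/\Phi(B)\simeq R^d$ and $d(P)=d+1$.  For every
$s\geq3(d+p\,c(H)+1)$, there is a redundant tuple $(g_1,\ldots,g_s)$ in $P$
with all $g_i\notin B$.
\end{lemma}

\begin{proof}
The commutator of $(h,h^{-1},1,\ldots)$ and $(h',1,h'^{-1},1,\ldots)$ is
$([h,h'],1,\ldots)$.  Hence $[B,B]=[H,H]^{\Fp}$ and
$B^{\rm ab}=H^{\rm ab}\otimes I$, where $I$ is the augmentation ideal of
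$\Z[\langle\sigma\rangle]$.  As a $\Z[\Delta]$-module, $I$ is free on
$\sigma-1$.  This gives $B/\Phi(B)\simeq R^d$.  Moreover,
\[
 P^{\rm ab}\simeq(H^{\rm ab}\otimes I/I^2)\times\langle\sigma\rangle
 \simeq H/\Phi(H)\times\Fp,
\]
so $d(P)=d+1$.

Put $e=p\,c(H)$.  The group $H^{\Fp}$ acts trivially on each
$(\lambda_j(H)/\lambda_{j+1}(H))^{\Fp}$, and $(\sigma-1)^p$ kills this
module.  Thus $H^{\Fp}$ lies in the $e$-th term of the upper central series
of $H^{\Fp}\rtimes\langle\sigma\rangle$.  A group with cyclic central
quotient is abelian, so this wreath product and its subgroup $P$ have class
at most $e$.

For $h\in H$, the element $(h,h^{-1},1,\ldots,1)\sigma$ of $P$ is the
conjugate of $\sigma$ by $(h,1,\ldots,1)$, so it has order $p$.  The images
of these elements in $P^{\rm ab}$ fill $\Fp^d\times\{1\}$.  It remains to
find $s$ points of $\Fp^d$, no $s-e$ of which lie on an affine hyperplane.
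There are fewer than $p^{d+1}$ affine hyperplanes.  Since $2<p^{2/3}$,
independent uniform points fail with probability at most
\[
 p^{d+1}\,2^s\,p^{-(s-e)}<p^{d+e+1-s/3}\leq1.\qedhere
\]
\end{proof}

\section{Words with prescribed values}\label{sec:words}

\subsection{Word systems}

For a finite set $X$, let $\cF_X$ be the free pro-$p$ group on the symbols
${}^\delta x_a$ ($a\in X$, $\delta\in\Delta$), with its natural
$\Delta$-action.  Thus $\cF_X/\Phi(\cF_X)$ is the free $R$-module on the
$x_a$.  Let $N_a$ be the normal subgroup generated by the ${}^\delta x_a$,
$\delta\in\Delta$, and put
\[
 D_X=\prod_{a\in X}\Phi(N_a)\subseteq\Phi(\cF_X).
\]
The quotient $\cF_X/D_X$ is a version of Milnor's reduced free group
\cite{Milnor}.  It is a product of finitely many abelian normal subgroups,
hence nilpotent.  It is generated by finitely many elements of order $p$,
hence finite.

Fix a finite set $W$ disjoint from $X$.  A \emph{word system} $\bw$ on $X$
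consists of elements of $\cF_X$
\[
 y_a\quad(a\in X),\qquad x_v,\ y_v\quad(v\in W).
\]
So a pair $(x_a,y_a)$ is defined for every $a\in X\cup W$.  A second system
$\bw'$ is \emph{equivalent} to $\bw$ if
\[
 y'_a\in y_aN_aD_X\quad(a\in X),\qquad
 x'_v\in x_vD_X,\quad y'_v\in y_vD_X\quad(v\in W).
\]

In the rest of this section, $P$ is a finite $p$-group with a
$\Delta$-action, and $(g_1,\ldots,g_s)$ is a redundant tuple in $P$.  Let
$\partial:R^s\to P/\Phi(P)$ send the standard basis to the classes of the
$g_i$.  The letters $I,J$ denote nonempty subsets of
$[s]=\{1,\ldots,s\}$.  We fix a total order on these subsets in which
smaller sets come first, and take products in this order.

If $X=X_1\sqcup\cdots\sqcup X_s$, put $X_J=\prod_{i\in J}X_i$.  For
$\ba=(a_i)\in X_{[s]}$, write $\ba_J$ for its projection to $X_J$.  Define a
$\Delta$-equivariant surjection
\[
 \rho_\ba:\cF_X\longrightarrow P,\qquad
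 x_{a_i}\longmapsto g_i,\qquad
 x_a\longmapsto1\quad(a\in X\setminus\{a_1,\ldots,a_s\}).
\]

\begin{proposition}\label{prop:words}
For $v\in W$, let $z_v\in P$ and $m_v=(m_{v,i})\in R^s$ satisfy
$\partial(m_v)=z_v\Phi(P)$.  There are a finite set
$X=X_1\sqcup\cdots\sqcup X_s$ and a word system $\bw$ on $X$ such that every
system $\bw'$ equivalent to $\bw$ has the following properties.
\begin{enumerate}
\item The class of $x'_v$ modulo $\Phi(\cF_X)$ is
$\sum_i\sum_{a\in X_i}m_{v,i}x_a$.
\item There is $\ba\in X_{[s]}$ such that, for all $i\in[s]$ and $v\in W$,
\[
 \rho_\ba(y'_{a_i})=1,\qquad\rho_\ba(y'_v)=1,\qquad\rho_\ba(x'_v)=z_v.
\]
\end{enumerate}
\end{enumerate}
\end{proposition}

\subsection{Three lemmas}

Let $P=P_1\supseteq P_2\supseteq\cdots$ be the lower central series.  Since
$P$ is generated by elements of order $p$, each $P_j/P_{j+1}$ is elementary
abelian.  Also $P_s=1$.  Let $\Gamma_I\subseteq P_{|I|}$ be generated by the
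left-normed commutators $[g_{i_1},\ldots,g_{i_j}]$, where $(i_1,\ldots,i_j)$
runs through the orderings of $I$.  In particular,
$\Gamma_{\{i\}}=\langle g_i\rangle$.

\begin{lemma}\label{lem:spanning}
For $i\in[s]$ and $j\geq1$, the groups $\Gamma_I$ with $|I|=j$ and
$i\notin I$ generate $P_j/P_{j+1}$.
\end{lemma}

\begin{proof}
Let $e$ be as in the definition of a redundant tuple.  We may assume that
$j\leq e$.  If $\ell$ is a nonzero linear form on $P_j/P_{j+1}$, then
$\ell([h_1,\ldots,h_j])$ is a nonzero multilinear form on $P/P_2$.
Specialize its variables one at a time to entries of the tuple, keeping the
form nonzero and avoiding $i$ and the indices already used.  This is
possible because at most $e$ indices are excluded at each step, so the
remaining entries span $P/P_2$.  Hence $\ell$ is nonzero on one of the
stated groups.
\end{proof}

The next lemma describes the effect of passing to an equivalent system.
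Its proof follows the usual factorization in the cube groups of Host and
Kra \cite{HK}.

\begin{lemma}\label{lem:errors}
Let $X=X_1\sqcup\cdots\sqcup X_s$.
\begin{enumerate}
\item If $u\in D_X$, there are maps $n_J:X_J\to P_{|J|+1}$ such that
$\rho_\ba(u)=\prod_Jn_J(\ba_J)$ for all $\ba$.
\item Fix $i$, and let $u_a\in N_aD_X$ for each $a\in X_i$.  There are maps
$n_J:X_J\to P_{|J|}$ such that
$\rho_\ba(u_{a_i})=\prod_{J\ni i}n_J(\ba_J)$ for all $\ba$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the group of all maps $X_{[s]}\to P$, let $\cM_I^j$ be the subgroup of
maps which depend only on $\ba_I$ and take values in $P_j$.  Then
\begin{equation}\label{eq:commutators}
 [\cM_I^j,\cM_J^l]\subseteq\cM_{I\cup J}^{j+l}.
\end{equation}
Let $\cI$ be a family of nonempty subsets which is closed under taking
supersets.  For $\epsilon\in\{0,1\}$, let $\cH^\epsilon(\cI)$ be generated
by the groups $\cM_I^{|I|+\epsilon}$ with $I\in\cI$.  By
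\eqref{eq:commutators}, it is normalized by every $\cM_J^{|J|}$.  The final
segments of $\cI$ are also closed under taking supersets, so induction on
$|\cI|$ gives
\begin{equation}\label{eq:ordered-product}
 \cH^\epsilon(\cI)=\prod_{I\in\cI}\cM_I^{|I|+\epsilon}.
\end{equation}

Let $\cI_i$ consist of the subsets containing $i$, and $\cI_*$ of all
nonempty subsets.  Consider the homomorphism which sends $u\in\cF_X$ to the
map $\ba\mapsto\rho_\ba(u)$.  For $a\in X_i$, it sends ${}^\delta x_a$ into
$\cM_{\{i\}}^1$, and therefore sends $N_a$ into $\cH^0(\cI_i)$.  If
$I,J\in\cI_i$, then $|I|+|J|\geq|I\cup J|+1$.  Together with
$P_j^p\subseteq P_{j+1}$, this shows that $\cH^0(\cI_i)/\cH^1(\cI_i)$ is
elementary abelian.  Hence $D_X$ is sent into $\cH^1(\cI_*)$, and
\eqref{eq:ordered-product} proves (1).

Since $\cM_I^{|I|+1}\subseteq\cM_{I\cup\{i\}}^{|I\cup\{i\}|}$, we have
$\cH^1(\cI_*)\subseteq\cH^0(\cI_i)$.  So each $u_a$ in (2) is sent to a
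product $\prod_{J\ni i}n_J^{(a)}$ with $n_J^{(a)}\in\cM_J^{|J|}$.  Take
$n_J(\ba_J)=n_J^{(a_i)}(\ba_J)$.
\end{proof}

\begin{lemma}\label{lem:selection}
For each $J$, let $A_J$ and $Z_J$ be nonempty finite sets.  There are finite
sets $X_1,\ldots,X_s$ and maps $\alpha_J:X_J\to A_J$ with the following
property.  For all maps
\[
 n_J:X_J\longrightarrow Z_J,\qquad
 f_J:\prod_{|I|<|J|}Z_I\longrightarrow A_J,
\]
there is $\ba\in X_{[s]}$ such that
$\alpha_J(\ba_J)=f_J\bigl((n_I(\ba_I))_{|I|<|J|}\bigr)$ for every $J$.
\end{lemma}

\begin{proof}
Put $\theta=\prod_J(2|A_J||Z_J|)^{-1}$, and let every $X_i$ have $M$
elements.  Following \cite{BNS}, call $Y\subseteq X_J$ a cylinder
intersection if $Y=\bigcap_{i\in J}Y_i$, where membership in $Y_i$ does not
depend on the $i$-th coordinate.  There are at most $2^{|J|M^{|J|-1}}$ such
sets.  Choose $\alpha_J$ uniformly at random.  For fixed $Y$ and
$\beta\in A_J$, Hoeffding's inequality shows that
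\begin{equation}\label{eq:discrepancy}
 |Y\cap\alpha_J^{-1}(\beta)|\geq|Y|/|A_J|-\theta|X_J|
\end{equation}
fails with probability at most $\exp(-2\theta^2M^{|J|})$.  For large $M$ we
may therefore fix maps $\alpha_J$ satisfying \eqref{eq:discrepancy} for all
cylinder intersections and all $\beta$.

Given the $n_J$ and $f_J$, we go through the subsets in order and fix the
values of $\alpha_J$ and $n_J$.  Suppose that this has been done for all $I$
preceding $J$, and that the resulting set $Y\subseteq X_{[s]}$ has density
\[
 \mu\geq\prod_{I\text{ preceding }J}(2|A_I||Z_I|)^{-1}\geq2|A_J|\theta.
\]
The required value $\beta$ of $\alpha_J$ is constant on $Y$.  No preceding
$I$ contains $J$, so every slice of $Y$ obtained by fixing the coordinates
outside $J$ is a cylinder intersection.  By \eqref{eq:discrepancy}, the
subset of $Y$ on which $\alpha_J=\beta$ has density at least
$\mu/|A_J|-\theta\geq\mu/(2|A_J|)$.  On a further subset of density at least
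$\mu/(2|A_J||Z_J|)$, the map $n_J$ is constant.  The set left at the end has
density at least $\theta$, so it is nonempty.
\end{proof}

\subsection{Construction of the words}

\begin{proof}[Proof of Proposition~\ref{prop:words}]
Index the $s+2|W|$ equations in (2) by a letter $\omega$.  Put
$O_\omega=\{i\}$ for the equation involving $y'_{a_i}$, and
$O_\omega=\emptyset$ for those involving $x'_v$ or $y'_v$.  Apply
Lemma~\ref{lem:selection} with $A_J$ a single point for $|J|=1$, and with
\[
 A_J=\prod_{\omega:\,O_\omega\subseteq J}\Gamma_{J\setminus O_\omega}
 \quad(|J|\geq2),\qquad
 Z_J=\prod_{\omega:\,O_\omega\subseteq J}P_{|J\setminus O_\omega|+1}.
\]
This gives the sets $X_i$ and maps $\alpha_J=(\alpha_{J,\omega})_\omega$.

Let $\bb\in X_I$ and $\beta\in\Gamma_I$.  Write $\beta$ as a product of the
commutators defining $\Gamma_I$, and replace each $g_i$ by $x_{b_i}$.  We get
$u(\bb,\beta)\in\cF_X$, whose image under $\rho_\ba$ is $\beta$ if
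$\ba_I=\bb$ and is $1$ otherwise.

The equivariant map $\cF_{[s]}\to P$, $x_i\mapsto g_i$, sends
$\Phi(\cF_{[s]})$ onto $\Phi(P)$.  So some element of $\cF_{[s]}$ has image
$z_v$ in $P$ and class $m_v$ in $R^s$.  Let $\hat x_v\in\cF_X$ be its image
under the equivariant substitution $x_i\mapsto\prod_{a\in X_i}x_a$.  Then
$\rho_\ba(\hat x_v)=z_v$ for every $\ba$.

With $\omega$ denoting the corresponding equation in each line, define
\begin{align*}
 y_a&=\prod_{J\ni i,\ |J|\geq2}\ \prod_{\bb\in X_{J\setminus\{i\}}}
 u\bigl(\bb,\alpha_{J,\omega}(a,\bb)\bigr)\qquad(a\in X_i),\\
 y_v&=\prod_{|J|\geq2}\ \prod_{\bb\in X_J}
 u\bigl(\bb,\alpha_{J,\omega}(\bb)\bigr),\\
 x_v&=\hat x_v\prod_{|J|\geq2}\ \prod_{\bb\in X_J}
 u\bigl(\bb,\alpha_{J,\omega}(\bb)\bigr).
\end{align*}
Let $\bw'$ be equivalent to this system.  Then
$x'_v\equiv\hat x_v\pmod{\Phi(\cF_X)}$, which is (1).  By
Lemma~\ref{lem:errors}, there are maps
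$n_J=(n_{J,\omega})_\omega:X_J\to Z_J$ such that the equation $\omega$ of
(2) reads
\begin{equation}\label{eq:word-equation}
 \prod_{J\supseteq O_\omega,\ |J|\geq2}\beta_{J,\omega}\cdot
 \prod_{J\supseteq O_\omega}\zeta_{J,\omega}=1,
\end{equation}
where $\beta_J=\alpha_J(\ba_J)$ and $\zeta_J=n_J(\ba_J)$.

We claim that for arbitrary $\zeta_J\in Z_J$, these equations have a
solution $\beta_J\in A_J$ in which $\beta_J$ depends only on the $\zeta_I$
with $|I|<|J|$.  Each equation has its own unknowns, so fix $\omega$ and put
$o=|O_\omega|$.  Modulo $P_{j+1}$, the left side of
\eqref{eq:word-equation} involves only the $\beta_{J,\omega}$ with
$|J|\leq j+o$ and the $\zeta_{J,\omega}$ with $|J|<j+o$.  Suppose that the
$\beta_{J,\omega}$ with $|J|<j+o$ have been chosen so that the left side
lies in $P_j$.  This holds automatically for $j=2-o$.  The factors
$\beta_{J,\omega}$ with $|J|=j+o$ are central modulo $P_{j+1}$, and by
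Lemma~\ref{lem:spanning} their product can be any element of
$P_j/P_{j+1}$.  We choose them so that the left side lies in $P_{j+1}$.
This uses only the $\zeta_I$ with $|I|<j+o$.  Continuing up to $j=s-o$
proves the claim, because $P_s=1$.

The claim defines maps $f_J$ as in Lemma~\ref{lem:selection}, and that lemma
supplies the required $\ba$.
\end{proof}

\section{Tame extensions with prescribed relations}\label{sec:relations}

An extension $K/k$ of number fields is \emph{admissible} if it is cyclic of
degree $p-1$, all archimedean places split completely in it,
$p\nmid h(k)$, and $\mu_p\not\subset K$.  In this section and the next we fix
such an extension, identify $\Gal(K/k)$ with $\Delta$, and put
\[
 \nu=\nu(k),\qquad C=\Cl(K)/p,\qquad\eta=\dim_{\Fp}C.
\]
We regard $C$ as a quotient of the absolute Galois group $G_K$.  Since $p$
divides neither $h(k)$ nor $|\Delta|$, the coinvariants $C_\Delta$ vanish.

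A finite prime $q\nmid p$ of $k$ is called \emph{split} if it splits
completely in $K(\mu_p)$.  A \emph{local pair} $(\iota,\varphi)$ at such a
prime consists of two elements of a decomposition group in $G_K$ above $q$:
an inertia element $\iota$ generating the maximal pro-$p$ quotient of
inertia, and a Frobenius lift $\varphi$.  The maximal pro-$p$ quotient of the
decomposition group is defined by the one relation
$\varphi\iota\varphi^{-1}=\iota^{\operatorname{N}q}$.  Hence any elements
$x,y$ of a pro-$p$ group with $x^p=[x,y]=1$ define a local homomorphism
$\iota\mapsto x$, $\varphi\mapsto y$.  Writing $U_w$ for the units of $K_w$,
put
\[
 V_q=\bigoplus_{w\mid q}U_w/U_w^p.
\]
By local reciprocity, this is the free $R$-module on the class of $\iota$.

For a finite set $S$ of split primes, let $\Omega_S$ be the maximal pro-$p$
extension of $K$ which is unramified outside $S$ and whose inertia groups
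have order dividing $p$.  It is Galois over $k$.  Put
$\cG_S=\Gal(\Omega_S/K)$.

\subsection{Auxiliary primes}

Choose a finite set $\Sigma$ of finite primes of $k$ such that the primes of
$K$ above $\Sigma$ generate $C$, one member of $\Sigma$ is inert in $K$, and
the others split completely in $K$.  Let $E_\Sigma$ be the group of
$\Sigma$-units of $K$ modulo $p$-th powers.

\begin{lemma}\label{lem:auxiliary}
There are a finite set $W$ of split primes, disjoint from $\Sigma$, and an
$R$-basis $(\epsilon_v)_{v\in W}$ of $E_\Sigma$ with the following
properties.
\begin{enumerate}
\item At least $\nu-1$ of the $\epsilon_v$ are represented by units of $K$.
\item The image of $\epsilon_v$ generates $V_v$, and is trivial in $V_{v'}$
for $v'\in W\setminus\{v\}$.
\item The reciprocity map induces an isomorphism
\[
 \prod_{w\mid\Sigma}K_w^\times/K_w^{\times p}\times
 \prod_{w\nmid\Sigma\cup W,\ w\text{ finite}}U_w/U_w^p
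 \xrightarrow{\ \sim\ }G_K^{\rm ab}/p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The group $K^\times$ has no $p$-torsion, and $p\nmid|\Delta|$.  The
equivariant form of Dirichlet's theorem therefore gives
\[
 \cO_K^\times/\cO_K^{\times p}\oplus\Fp\simeq R^\nu,\qquad
 E_\Sigma\oplus\Fp\simeq R^{\nu+|\Sigma|-1}\oplus\Fp.
\]
So $E_\Sigma$ is free, and its submodule $\cO_K^\times/\cO_K^{\times p}$
contains a free module of rank $\nu-1$.  Extend a basis of the latter to a
basis of $E_\Sigma$.

The $\Delta$-conjugates of this basis form an $\Fp$-basis of $E_\Sigma$, and
they stay independent modulo $p$-th powers in $K(\mu_p)$.  For each member
$\epsilon$ of the $R$-basis, take an automorphism of
$K(\mu_p,\sqrt[p]{E_\Sigma})/K(\mu_p)$ which moves $\sqrt[p]\epsilon$ and
fixes the $p$-th roots of the other members of the $\Fp$-basis.
Chebotarev's theorem gives a split prime $v\notin\Sigma$ with this
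Frobenius, and we put $\epsilon_v=\epsilon$.  This proves (1) and (2).

The $\Sigma$-class number of $K$ is prime to $p$.  By class field theory,
$G_K^{\rm ab}/p$ is therefore the cokernel of
\[
 E_\Sigma\longrightarrow\prod_{w\mid\Sigma}K_w^\times/K_w^{\times p}\times
 \prod_{w\nmid\Sigma,\ w\text{ finite}}U_w/U_w^p.
\]
By (2), $E_\Sigma$ maps isomorphically onto $\bigoplus_{v\in W}V_v$.  This
proves (3).
\end{proof}

\subsection{The Koch presentation}

Fix $W$ as in Lemma~\ref{lem:auxiliary}.  Let $q_a$ ($a\in X$) be distinct
split primes outside $\Sigma\cup W$, and put $q_v=v$ for $v\in W$.  Let
$S=\{q_a:a\in X\cup W\}$, and choose a local pair $(\iota_a,\varphi_a)$ at
each $q_a$.  Let $\Omega_S^\Sigma$ be the maximal subextension of
$\Omega_S/K$ in which the primes above $\Sigma$ split completely, and put
$\cG_S^\Sigma=\Gal(\Omega_S^\Sigma/K)$.  By the Schur--Zassenhaus theorem we
may choose a splitting
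\begin{equation}\label{eq:splitting}
 \Gal(\Omega_S^\Sigma/k)=\cG_S^\Sigma\rtimes\Delta.
\end{equation}
These choices define an equivariant homomorphism
\[
 \pi:\cF_X\longrightarrow\cG_S^\Sigma,\qquad
 x_a\longmapsto\iota_a\quad(a\in X).
\]
By Lemma~\ref{lem:auxiliary}(3), the Frattini quotient of $\cG_S^\Sigma$ is
$\bigoplus_{a\in X}V_{q_a}$.  Hence $\pi$ is surjective and
$\ker\pi\subseteq\Phi(\cF_X)$.

A word system $\bw$ is \emph{arithmetic} if, for some such choices,
\[
 \pi(x_a)=\iota_a,\qquad\pi(y_a)=\varphi_a\qquad(a\in X\cup W).
\]
For any word system, let $\cR(\bw)$ be the normal subgroup of $\cF_X$
generated by the $\Delta$-conjugates of the \emph{relators} $x_a^p$ and
$[x_a,y_a]$, $a\in X\cup W$.  The following is a variant of Koch's
presentation \cite[Chapter~11]{Koch}.

\begin{lemma}\label{lem:Koch}
If $\bw$ is arithmetic, then $\ker\pi=\cR(\bw)$.
\end{lemma}

\begin{proof}
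The local relations give $\cR(\bw)\subseteq\ker\pi$.  If the inclusion is
strict, there is a normal subgroup $\cK\supseteq\cR(\bw)$ of $\cF_X$ having
index $p$ in $\ker\pi$.  Then $\cF_X/\cK$ is a central extension of
$\cG_S^\Sigma$ by $\Z/p\Z$.  It does not split, since
$\ker\pi\subseteq\Phi(\cF_X)$.

The map $G_K\to\cG_S^\Sigma$ lifts to $\cF_X/\cK$ on every decomposition
group.  Above $S$ we use the pairs $({}^\delta x_a,{}^\delta y_a)$, and
elsewhere the map is unramified.  Since $H^2(K,\Fp)$ injects into
$\prod_wH^2(K_w,\Fp)$, there is a global lift.  It is ramified at finitely
many primes, because some open normal subgroup of $\cF_X/\cK$ meets
$\Z/p\Z$ trivially.  By Lemma~\ref{lem:auxiliary}(3), we can twist it by a
character $G_K\to\Z/p\Z$ so that it becomes unramified outside $S$ and
trivial on the decomposition groups above $\Sigma$.  Above $S$ it differs
from the chosen local lift by a character with values in $\Z/p\Z$, so the
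images of inertia still have order dividing $p$.  The lift therefore
factors through $\cG_S^\Sigma$ and splits the extension, a contradiction.
\end{proof}

\subsection{Realization of word systems}

We add the primes one at a time.  The use of duality and one Chebotarev
prime to impose local conditions is standard; compare \cite{Neukirch}.

\begin{proposition}\label{prop:realization}
Every word system $\bw$ on $X$ is equivalent to an arithmetic one.  The
primes $q_a$, $a\in X$, may be taken outside any given finite set, and the
images of the $\varphi_a$, $a\in X$, in $C$ may be prescribed.
\end{proposition}

\begin{proof}
Put $\cK=\cR(\bw)D_X$ and $Q=\cF_X/\cK$.  This is a finite $p$-group with a
$\Delta$-action.  We first construct primes, local pairs with the prescribed
images in $C$, and a homomorphism
$\psi:\Gal(\Omega_S^\Sigma/k)\to Q\rtimes\Delta$ compatible with the
projections to $\Delta$, such that
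\begin{equation}\label{eq:psi}
\begin{gathered}
 \psi(\iota_a)=x_a\quad(a\in X\cup W),\qquad
 \psi(\varphi_v)=y_v\quad(v\in W),\\
 \psi(\varphi_a)\in y_aN_a\quad(a\in X).
\end{gathered}
\end{equation}
Here elements and subgroups of $\cF_X$ stand for their images in $Q$.  Such
a map is surjective, as one sees on $Q/\Phi(Q)$.  This remains true if the
$\psi(\iota_a)$ are only $Q$-conjugate to the $x_a$.

We use induction on $|X|$, the case $X=\emptyset$ being trivial.  Write
$X=X'\sqcup\{b\}$, and let $A$ be the image of $N_b$ in $Q$.  It is
elementary abelian, and $Q'=Q/A$ is the group attached to the system on $X'$
obtained by killing $N_b$.  Let $\psi':G_k\to Q'\rtimes\Delta$ be given by
induction.  Through $\psi'$, the group $A$ is a $G_k$-module generated by
$x_b$.  The element $y_b$ fixes $x_b$.

Let $L_0$ be the compositum of the class field of $C$ and the field cut out
by $\psi'$.  Put $L=L_0(\mu_p)$ and $A^*=\Hom(A,\mu_p)$.  Since $L_0/K$ is a
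$p$-extension, $\Gal(L/L_0)$ is nontrivial.  It has order prime to $p$ and
has no nonzero fixed points in $A^*$.  Hence
\begin{equation}\label{eq:H1-vanishing}
 H^1(\Gal(L/k),A^*)=0.
\end{equation}

\smallskip
\emph{Local and global lifts.}
At every place $v$ of $k$ we choose a lift $\psi_v$, with values in
$Q\rtimes\Delta$, of the restriction of $\psi'$ to a decomposition group.
At the primes $q_a$, $a\in X'\cup W$, we choose it to satisfy
\eqref{eq:psi}.  This is possible because the relators vanish in $Q$ and the
image of each $N_a$ is abelian.  At the places of $\Sigma$ and the
archimedean places, $\psi'$ factors through $\Gal(K_w/k_v)$, which has order
prime to $p$.  At the remaining places it factors through
$\Gal(K_w^{\rm nr}/k_v)$, which has $p$-cohomological dimension one.  In
both cases we take a lift factoring through the same group.

By \eqref{eq:H1-vanishing} and Chebotarev's theorem, $H^1(k,A^*)$ has no
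nonzero everywhere locally trivial class.  By Poitou--Tate duality
\cite[(8.6.7)]{NSW}, the same holds for $H^2(k,A)$.  Thus $\psi'$ has a
global lift $\psi_0:G_k\to Q\rtimes\Delta$.

Let $S_0$ be a finite set of places containing $\Sigma$, the primes $q_a$
with $a\in X'\cup W$, the places above $p$ and $\infty$, and those ramified
in $L$ or for $\psi_0$.  For $v\in S_0$, write $\psi_v=\xi_v\psi_0$ with a
local cocycle $\xi_v$ taking values in $A$.  On the finite group
$\cS=H^1(G_{k,S_0},A^*)$ of classes unramified outside $S_0$, the local Tate
pairings define a linear form
\[
 \ell(f)=\sum_{v\in S_0}\langle\xi_v,f\rangle_v.
\]
We identify both $\frac1p\Z/\Z$ and the group $\mu_p$ with $\Fp$.

\smallskip
\emph{The new prime.}
The primes above $\Sigma$ generate $C$ and split completely in the
$Q'$-extension of $K$.  Hence $G_K\to Q'\times C$ is surjective, and so is
its restriction to $G_{K(\mu_p)}$.  Choose $\gamma\in G_{K(\mu_p)}$ with
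image $y_b$ in $Q'$ and with the image in $C$ prescribed for $\varphi_b$.

If $g\in G_k$ fixes $x_b$ and $\mu_p$, then $\ell_g(f)=f(g)(x_b)$ does not
depend on the cocycle representing $f\in\cS$, and $g\mapsto\ell_g$ is
additive on such elements.  This applies to $\gamma$ and to all $g\in G_L$.
The forms $\ell_g$ with $g\in G_L$ exhaust the dual of $\cS$.  Indeed, if
they all kill $f$, then $f(G_L)$ is a $G_k$-submodule of $A^*$ annihilating
the generator $x_b$.  So $f(G_L)=0$, and $f=0$ by \eqref{eq:H1-vanishing}.
After multiplying $\gamma$ by an element of $G_L$, we may thus assume that
$\ell_\gamma=-\ell$.

Take a finite Galois extension of $k$ containing $L$ through which all
classes of $\cS$ factor.  By Chebotarev's theorem, infinitely many primes
$q_b\notin S_0$ have a Frobenius lift $\varphi_b$ agreeing with $\gamma$ on
this extension.  Choose one.  It is split, and we complete $\varphi_b$ to a
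local pair.  Let $\xi_b$ be the local homomorphism $\iota_b\mapsto x_b$,
$\varphi_b\mapsto0$.  It is a cocycle, since the decomposition group fixes
$x_b$.

For $f\in\cS$, the value $\langle\xi_b,f\rangle_{q_b}$ is the pairing of a
fixed ramified class in $H^1(k_{q_b},\Fp)$ with the unramified class
$f(\cdot)(x_b)$ in $H^1(k_{q_b},\mu_p)$.  It is therefore a fixed nonzero
multiple of $f(\varphi_b)(x_b)=\ell_\gamma(f)$.  Replacing $\iota_b$ by a
power prime to $p$ makes the multiple equal to one.  Then
\begin{equation}\label{eq:orthogonal}
 \langle\xi_b,f\rangle_{q_b}+\sum_{v\in S_0}\langle\xi_v,f\rangle_v=0
 \qquad(f\in\cS).
\end{equation}

The unramified classes for $A$ and $A^*$ at $q_b$ are exact annihilators of
each other.  So the Poitou--Tate sequence \cite[(8.6.10)]{NSW} gives an
exact sequence
\[
 H^1(G_{k,S_0\cup\{q_b\}},A)\to
 \bigoplus_{v\in S_0}H^1(k_v,A)\oplus
 \frac{H^1(k_{q_b},A)}{H^1_{\rm nr}(k_{q_b},A)}\to\Hom(\cS,\Fp).
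\]
By \eqref{eq:orthogonal}, there is a global cocycle $\xi$, unramified
outside $S_0\cup\{q_b\}$, which is cohomologous to $\xi_v$ at each
$v\in S_0$ and has $\xi(\iota_b)=x_b$.  Put $\psi=\xi\psi_0$.  At $v\in S_0$
it is $A$-conjugate to $\psi_v$, while $\psi(\iota_b)=x_b$ and
$\psi(\varphi_b)\in y_bA$.  Thus $\psi$ factors through
$\Gal(\Omega_S^\Sigma/k)$ and is surjective.  Conjugating the earlier local
pairs by suitable elements of $G_K$ gives \eqref{eq:psi} without changing
their images in $C$.  The induction is complete.

\smallskip
\emph{Comparison of the relations.}
Choose the splitting \eqref{eq:splitting} with its complement inside
$\psi^{-1}(\Delta)$.  Then $\psi\circ\pi$ is the projection $\cF_X\to Q$.
Since $\pi$ is surjective, there is an arithmetic system $\bw'$ for our
choices.  By Lemma~\ref{lem:Koch}, $\cR(\bw')=\ker\pi\subseteq\cK$, and by
\eqref{eq:psi},
\begin{equation}\label{eq:comparison}
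 x'_v\in x_v\cK,\qquad y'_v\in y_v\cK,\qquad y'_a\in y_aN_a\cK.
\end{equation}
Modulo $\cK^p[\cK,\cF_X]D_X$, the group $\cK$ is central and killed by $p$,
and each $N_a$ is abelian.  So the relators of $\bw$ and $\bw'$ coincide in
this quotient.  Nakayama's lemma gives $\cK=D_X\ker\pi$.  By
\eqref{eq:comparison}, we can now multiply the words of $\bw'$ by elements
of $\ker\pi$ to obtain a system equivalent to $\bw$.  This system is still
arithmetic.
\end{proof}

\section{The main construction}\label{sec:construction}

The last two sections combine to give $p$-extensions with prescribed local
behaviour and with the smallest possible ray class group modulo $p$.

\begin{proposition}\label{prop:construction}
Let $K/k$ be admissible.  Let $P$ be a finite $p$-group with a
$\Delta$-action and a redundant tuple $(g_1,\ldots,g_s)$.  Let
$z_1,\ldots,z_t\in P$ satisfy $z_j^p=1$, and let
$\mathfrak c_1,\ldots,\mathfrak c_s\in C$.  Suppose that
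\[
 s+t\leq\nu-1.
\]
Then there are a set $S=\{q_1,\ldots,q_s,v_1,\ldots,v_t\}$ of distinct split
primes, local pairs $(\iota_i,\varphi_i)$ at the $q_i$, and a surjection
$\rho:\Gal(\Omega_S/k)\to P\rtimes\Delta$ compatible with the projections to
$\Delta$, such that:
\begin{enumerate}
\item $\rho(\iota_i)=g_i$, $\rho(\varphi_i)=1$, and $\varphi_i$ has image
$\mathfrak c_i$ in $C$;
\item $\rho$ maps an inertia group above $v_j$ onto $\langle z_j\rangle$;
\item the map $\cG_S\to P\times C$ is surjective and induces an isomorphism
on Frattini quotients.
\end{enumerate}
The $q_i$ may be taken outside any given finite set.
\end{proposition}

\begin{proof}
Choose distinct $v_1,\ldots,v_t,v'_1,\ldots,v'_s\in W$ whose basis elements
$\epsilon_v$ are represented by units.  The kernel of
$\partial:R^s\to P/\Phi(P)$ is a direct summand of $R^s$, so it has $s$
generators.  Call them $m_{v'_1},\ldots,m_{v'_s}$.  Let $m_{v_j}$ be a
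preimage under $\partial$ of the class of $z_j$, and put $m_v=0$ for the
remaining $v\in W$.  Put $z_{v_j}=z_j$, and $z_v=1$ for all other $v\in W$.

Let $\bw$ be the system of Proposition~\ref{prop:words}.  By
Proposition~\ref{prop:realization}, it is equivalent to an arithmetic system
$\bw'$ in which $\varphi_a$ has image $\mathfrak c_i$ for all $a\in X_i$.
Let $S'=\{q_a:a\in X\cup W\}$, and choose $\ba$ as in
Proposition~\ref{prop:words}(2).  For every $a\in X\cup W$, the map
$\rho_\ba$ kills the $p$-th power of the first member of the corresponding
pair of $\bw'$, and it kills at least one of the two members.  So it kills
$\cR(\bw')$.  By Lemma~\ref{lem:Koch}, it induces an equivariant surjection
$\cG_{S'}^\Sigma\to P$, and hence a surjection
$\rho:G_k\to P\rtimes\Delta$.

Put $q_i=q_{a_i}$.  The restriction of $\rho$ to $G_K$ is unramified at the
primes of $S'\setminus S$.  Thus $\rho$ factors through $\Gal(\Omega_S/k)$,
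and (1) and (2) hold.  The map $\cG_S\to P\times C$ is surjective because
the primes above $\Sigma$ split completely in the $P$-extension and generate
$C$.

It remains to prove $d(\cG_S)\leq d(P)+\eta$.  The Frattini quotient of
$\cG_{S'}^\Sigma$ is $\bigoplus_{a\in X}V_{q_a}$, and by
Proposition~\ref{prop:words}(1) we have there
$\iota_v=\sum_i\sum_{a\in X_i}m_{v,i}\iota_a$.  Apply the reciprocity law to
$\epsilon_v$ in this quotient.  The primes above $\Sigma$ and
$W\setminus\{v\}$ contribute nothing, and those above $v$ contribute
$r_v\iota_v$ with $r_v\in R^\times$.  Consequently the image of $\epsilon_v$
in $\bigoplus_{i=1}^sV_{q_i}=R^s$ is $-r_vm_v$.  Now consider the ray class
sequence
\[
 \cO_K^\times\longrightarrow R^s\oplus\bigoplus_{j=1}^tV_{v_j}
 \longrightarrow\cG_S/\Phi(\cG_S)\longrightarrow C\longrightarrow0.
\]
The submodule generated by the units $\epsilon_{v_j}$ projects onto
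$\bigoplus_jV_{v_j}$, and the units $\epsilon_{v'_i}$ generate
$\ker\partial\oplus0$.  The cokernel of the first map therefore has
dimension at most $\dim R^s/\ker\partial=d(P)$.
\end{proof}

\begin{proposition}\label{prop:degree-p}
Let $K/k$ be admissible, and let $G\neq1$ be a finite $p$-group with
\begin{equation}\label{eq:degree-p}
 p\nu\geq\Def(G)+4p\,d(G)+3p^2c(G)+p(3p+4+\eta).
\end{equation}
Then infinitely many extensions $F/k$ of degree $p$ satisfy $\nu(F)=p\nu$
and $\Gal(\Lp(F)/F)\simeq G$.
\end{proposition}

\begin{proof}
Put $d=d(G)$ and $c=c(G)$.  Write $G=\cF/\cR$ with $\cF$ free pro-$p$ of
rank $d$, and set
\[
 H=\cF/\cR^p[\cR,\cF],\qquad Z=\cR/\cR^p[\cR,\cF].
\]
Then $H$ is finite, $d(H)=d$, and $c(H)\leq c+1$.  The subgroup $Z$ is
central and elementary abelian of rank $h^2(G)$.  The image $\Lambda$ of
$\cR$ in $\cF^{\rm ab}=\Z_p^d$ has finite index, and the image of $Z$ in
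$H^{\rm ab}$ is $\Lambda/p\Lambda\simeq\Fp^d$.  Hence $Z_0=Z\cap[H,H]$ has
rank $\Def(G)$.

Define $B$ and $P$ by \eqref{eq:BP}.  The group $B$ contains $Z_0^{\Fp}$ and
all elements $(z,z^{-1},1,\ldots,1)$ with $z\in Z$.  Therefore, with
\[
 t=\lceil\Def(G)/p\rceil+d,
\]
there are $z_1,\ldots,z_t\in B\cap Z^{\Fp}$ whose coordinates together
generate $Z$.  Put
\[
 s=3\bigl(d+p(c+1)+1\bigr)+\eta.
\]
By \eqref{eq:degree-p}, $s+t\leq\nu-1$.  Take a redundant tuple of length $s$
from Lemma~\ref{lem:wreath}, and choose the $\mathfrak c_i$ so that
$\mathfrak c_1,\ldots,\mathfrak c_\eta$ is a basis of $C$.  Apply
Proposition~\ref{prop:construction}, and put
\[
 \cV=\rho^{-1}(B\rtimes\Delta),\qquad\cU=\rho^{-1}(B),\qquad
 F=\Omega_S^{\cV}.
\]
Then $[F:k]=p$ and $\cU=\Gal(\Omega_S/KF)$.  The extension $KF/K$ is cyclic
of odd degree, so all archimedean places of $k$ split completely in $KF$.
Hence $\nu(F)=p\nu$.  The field $\Lp(KF)$ is a Galois pro-$p$ extension of
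$K$ with the same ramification indices as $KF/K$.  Thus
\[
 \Lp(F)\subseteq\Lp(KF)\subseteq\Omega_S.
\]
If $\cE$ is the maximal pro-$p$ quotient of $\cV$, then $\Gal(\Lp(F)/F)$ is
therefore the quotient of $\cE$ by the subgroup generated by all inertia
groups.

We show that $d(\cE)=d$.  Some $d+1$ of the $g_i$ generate $P$.  By
Proposition~\ref{prop:construction}(3), the corresponding $\iota_i$ together
with $\varphi_1,\ldots,\varphi_\eta$ generate $\cG_S$.  Each
$\varphi_i\in\cU$ commutes with $\iota_i\notin\cU$, and $\iota_i$ has order
$p$.  Lemmas~\ref{lem:index-p} and \ref{lem:wreath} give
\[
 d(\cU)\leq(p-1)d+\eta=d(B\times C).
\]
Since $\cU$ surjects onto $B\times C$, we obtain an isomorphism
$\cU/\Phi(\cU)\simeq R^d\oplus C$ of modules over $\cV/\cU=\Delta$.  As
$p\nmid|\Delta|$ and $C_\Delta=0$,
\[
 \cE/\Phi(\cE)\simeq(R^d\oplus C)_\Delta\simeq\Fp^d.
\]

The group $\Delta$ fixes $0\in\Fp$.  So the coordinate at $0$ defines a
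surjective homomorphism $B\rtimes\Delta\to H$, and hence a surjection
$\cE\to H$.  We compute the images of the inertia groups of $\Omega_S/F$.
Above $q_i$ these groups are trivial, because no conjugate of $\iota_i$ lies
in $\cV$.  Above $v_j$, the inertia groups of $\Omega_S/k$ lie in $\cU$, and
their images under $\rho$ run through the $T$-conjugates of
$\langle z_j\rangle$.  Since $T$ is transitive on $\Fp$, their images in $H$
are the groups generated by the individual coordinates of $z_j$.  All other
inertia groups have order prime to $p$.  The images of the inertia groups
therefore generate exactly $Z$.

Lift $\cF\to H$ to a homomorphism $\cF\to\cE$.  It is surjective because
$d(\cE)=d(H)$.  Let $\cR'$ be the kernel of the composite
$\cF\to\Gal(\Lp(F)/F)$.  We have shown that its image in $H$ is $Z$, that
is, $\cR'\cR^p[\cR,\cF]=\cR$.  By Nakayama's lemma, $\cR'=\cR$, and so
$\Gal(\Lp(F)/F)\simeq G$.

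Finally, $q_1$ ramifies in $F/k$ and can be chosen outside any finite set.
This gives infinitely many fields $F$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

To apply Proposition~\ref{prop:degree-p}, we need admissible extensions with
$\nu$ large and $\eta$ bounded.

\begin{lemma}\label{lem:starting-fields}
Let $k_0$ be as in Theorem~\ref{thm:main}.  There is a constant $\eta_0$
such that, for every $j\geq1$, some admissible extension $K/k$ satisfies
\[
 k\supseteq k_0,\qquad[k:k_0]=p^j,\qquad\nu(k)=p^j\nu(k_0),\qquad
 \dim_{\Fp}\Cl(K)/p\leq\eta_0.
\]
\end{lemma}

\begin{proof}
Choose a prime of $k_0$, not above $p$, which splits completely in the field
generated by $\mu_p$ and the $p$-th roots of the units of $k_0$.  There is a
cyclic extension $k_1/k_0$ of degree $p$ ramified exactly at this prime, and
$p\nmid h(k_1)$; see \cite[Facts~2 and~3]{HMR}.  Let
$\ell\equiv1\pmod{2(p-1)}$ be a rational prime unramified in $k_1(\mu_p)$.
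The subfield of degree $p-1$ of $\Q(\mu_\ell)$ is real and linearly disjoint
from $k_1(\mu_p)$.  Its compositum with $k_1$ is thus an admissible extension
of $k_1$, and $\nu(k_1)=p\nu(k_0)\geq3$.

Now let $K/k$ be admissible with $\nu\geq3$, and put $m=\min\{\eta,\nu-1\}$.
Apply Proposition~\ref{prop:construction} to $P=\Z/p\Z$ with trivial action,
$s=\nu-1$ and $t=0$.  We take all $g_i$ equal to a generator, and
$\mathfrak c_1,\ldots,\mathfrak c_m$ linearly independent.  Then $\rho$ cuts
out a field $K'$ with $\Gal(K'/k)=P\times\Delta$.  Let $k'$ be the fixed
field of $\Delta$.  As before, $\Lp(k')\subseteq\Lp(K')\subseteq\Omega_S$.

The maximal pro-$p$ quotient of $\Gal(\Omega_S/k)$ has Frattini quotient
$(P\times C)_\Delta=P$.  So it is generated by $\iota_1$ and has order $p$.
Since $\Lp(k')/k$ is a Galois pro-$p$ extension, it follows that
$\Lp(k')=k'$.  Hence $K'/k'$ is admissible, with $\nu'=p\nu$.

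The group $\cG_S$ is generated by $\iota_1$, by
$\varphi_1,\ldots,\varphi_m$, and by $\eta-m$ further elements of
$\Gal(\Omega_S/K')$.  By Lemma~\ref{lem:index-p}, the $p$-rank $\eta'$ of
$\Cl(K')$ satisfies
\[
 \eta'\leq d(\Gal(\Omega_S/K'))\leq p\eta-(p-1)m.
\]
If $\eta\geq\nu$, this gives
\[
 \frac{\eta'}{\nu'}\leq\frac\eta\nu-\frac{(p-1)(\nu-1)}{p\nu}
 \leq\frac\eta\nu-\frac49.
\]
If $\eta<\nu$, it gives $\eta'\leq\eta<\nu'$.  When the construction is
iterated, the second case is reached after finitely many steps, and from
then on $\eta$ does not increase.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\kappa=\max\{p^2\nu(k_0),\ p(3p+4+\eta_0)\}$.  Then
\eqref{eq:threshold} forces $j\geq2$.  Lemma~\ref{lem:starting-fields} gives
an admissible extension $K/k$ with $[k:k_0]=p^{j-1}$ which satisfies
\eqref{eq:degree-p}.  Proposition~\ref{prop:degree-p} proves the first
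assertion.

Taking $k_0=\Q$ and the least $j$ satisfying \eqref{eq:threshold}, we get
\[
 \tau_p(G)<p\bigl(\Def(G)+4p\,d(G)+3p^2c(G)+\kappa(p,\Q)\bigr).
\]
With \eqref{eq:GS} and $c(G)\geq1$, this gives the upper bound in
\eqref{eq:main-bound}.  The lower bound is \eqref{eq:Shafarevich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
By \eqref{eq:W}, Theorem~\ref{thm:main} applies to the totally real field
$\Q(\mu_{2^{a+2}})^+$ of degree $2^a$, for every $a\geq0$.  Since $\log_p2$
is irrational, there is $a_0$ such that every interval
$[x,(1+\varepsilon/2)x]$ with $x\geq2^{a_0}$ contains a number $2^ap^j$ with
$0\leq a\leq a_0$ and $j\geq0$.  Let $\kappa'\geq2^{a_0}$ be an upper bound
for the constants $\kappa$ of these finitely many fields.  Then
\[
 \tau_p(G)\leq(1+\varepsilon/2)
 \bigl(\Def(G)+4p\,d(G)+3p^2c(G)+\kappa'\bigr).
\]
By \eqref{eq:GS}, the contribution of $d(G)$ is at most
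$\frac\varepsilon2\Def(G)+O_{p,\varepsilon}(1)$.
\end{proof}

\begin{remark}\label{rem:limits}
The natural optimal statement is $\tau_p(G)\asymp_p1+\Def(G)$ for all $G$.
It would imply that all cyclic $p$-groups occur in bounded degree, whereas
Theorem~\ref{thm:main} gives only $\tau_p(\Z/p^n\Z)\ll_pn$.  The term $c(G)$
arises in Lemma~\ref{lem:spanning}, which requires more primes $q_i$ than
the nilpotency class of $P$.  For $p=2$ the vanishing
\eqref{eq:H1-vanishing} fails, and reciprocity constrains the multilinear
terms.  Condition \eqref{eq:W} is used only to fill the gaps between
consecutive powers of $p$.
\end{remark}

\section{Application: asymptotic formulas}\label{sec:applications}

The first corollary extends and sharpens the estimate of \cite{Kim} for
elementary abelian groups.

\begin{corollary}\label{cor:abelian}
Let $p$ be odd, and let $A$ be an abelian $p$-group of rank $m\geq1$ and
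exponent $p^c$.  Then
\[
 \binom m2<\tau_p(A)\ll_pm^2+c.
\]
If $p$ satisfies \eqref{eq:W}, then as $m\to\infty$,
\[
 \tau_p(A)\sim\frac{m^2}2\quad\text{when }c=o(m^2),\qquad
 \tau_p(H^m)\sim\frac{d(H)^2m^2}2,
\]
where $H\neq1$ is any fixed finite $p$-group.
\end{corollary}

\begin{proof}
The K\"unneth formula gives $\Def(A)=\binom m2$ and
$\Def(H^m)=m\Def(H)+\binom m2d(H)^2$.  Also $c(A)=c$ and $c(H^m)=c(H)$.
Apply Theorems~\ref{thm:main} and \ref{thm:asymptotic}.
\end{proof}

\begin{corollary}\label{cor:almost-all}
Let $p$ be odd.  For a proportion tending to $1$ of the isomorphism classes
of groups $G$ of order $p^n$, as $n\to\infty$, we have
$\tau_p(G)\asymp_p\Def(G)$.  If $p$ satisfies \eqref{eq:W}, then
$\tau_p(G)\sim\Def(G)$ uniformly for these groups, and
\[
 \max_{|G|=p^n}\tau_p(G)\sim\frac{n^2}2.
\]
\end{corollary}

\begin{proof}
If $Q'$ is an extension of a finite $p$-group $Q$ by $\Z/p\Z$, then
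$h^2(Q')\leq h^2(Q)+d(Q)+1$; see \cite[Section~2]{HMR}.  So a group of order
$p^i$ with at most $d$ generators has $h^2\leq(d+1)i$.  Counting successive
central extensions shows that there are at most $p^{(d+1)n^2/2}$ groups of
order $p^n$ with at most $d$ generators.  By Higman \cite{Higman}, there are
at least $p^{2n^3/27-O(n^2)}$ groups of order $p^n$.  Since $1/14<2/27$, a
proportion tending to $1$ of them have $d(G)>n/7$.  For these groups and
large $n$, \eqref{eq:GS} gives $\Def(G)\gg n^2$, while $c(G)\leq n$.  The
first two assertions now follow from Theorems~\ref{thm:main} and
\ref{thm:asymptotic}.

The same inequality for $h^2$ gives $\Def(G)\leq\binom{n+1}2$ for every
group of order $p^n$, and $\Def((\Z/p\Z)^n)=\binom n2$.
Theorem~\ref{thm:asymptotic} gives the last assertion.
\end{proof}

\end{document}
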